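# Digital atom interferometer at its ultimate precision under spin dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A digital atom interferometer steers a single trapped atom by spin-dependent lattice shifts, each of which reduces the spin coherence by a factor $e^{-\gamma}$. Even with a perfectly coherent hold, a two-path geometry lasting $n$ steps yields a Fisher information of at most $n^2/(4e^2\gamma^2)$ about a potential gradient. Here we show theoretically that the same blocks, under the same dephasing, exceed this limit by an unbounded factor when the atom's position is used as a memory. We also determine the optimum over all block sequences, which is asymptotically $n^2\ln n/(8\sinh^2\gamma)$. The upper bound follows from a sharp inequality between information gained and entropy produced, and it is attained with site-resolved pulses. For small $\gamma$, an explicit sequence of global pulses reaches one fifth of it. Neither sequence needs an ancilla or an intermediate measurement.

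## Trapped particles

Interferometers with trapped atoms measure forces locally and over long times. Steffen et al. [1] assembled such a device from microwave pulses, spin-dependent shifts and idle blocks, and measured a potential gradient to $5\times10^{-4}\,g$ with single atoms. Their contrast fell exponentially with the number of shifts, and they proposed longer transport and a decoherence-protected hold as the way forward. Polarization-synthesized lattices have since provided long shifts combined with site-resolved spin flips [2,3]. Lattice interferometers using light-pulse splitting have reached holds of 20 s [4] and of about a minute [5].

These interferometers split the atom, hold it and merge it again, and their sensitivity is set by the enclosed spacetime area. Once decoherence limits the separation, the Fisher information grows as the square of the duration. Standard bounds for metrology under dephasing [6], applied to spin-dependent transport, allow growth as the cube. We close the gap between these two laws, including the leading constant. The resource that decides the question is the amount of entropy that the atom's position can absorb.

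## The interferometer

The atom has a site index $x\in\mathbb Z$ and a spin, with $\Pi=|{\uparrow}\rangle\langle{\uparrow}|$ and $Z=2\Pi-1$. It starts in $|x=0,\downarrow\rangle$. In the frame of the $\downarrow$ lattice, the shift $V$ moves $\uparrow$ forward by one site and leaves $\downarrow$ in place. Each step $t=1,\dots,n$ consists of:

1. an arbitrary spin rotation, called *global* if it is the same on all sites and *site-resolved* otherwise;
2. the operation $V^{s_t}$, with $s_t=\pm1$ for a shift and $s_t=0$ for an idle block;
3. the phase $e^{-ifx}$, where $f=\nabla U\,d\,\tau/\hbar$ for lattice spacing $d$ and step duration $\tau$;
4. if $s_t\ne0$, the dephasing

$$\mathcal D(\rho)=\tfrac{1+\eta}{2}\,\rho+\tfrac{1-\eta}{2}\,Z\rho Z,\qquad \eta=e^{-\gamma},\quad\gamma>0. \tag{1}$$

Idle blocks may dephase the spin by any amount, including none. After a last rotation, position and spin are detected. Equation 1 is the model that Alberti et al. found to describe the dominant decoherence in such lattices [7].

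We assess a sequence by the Fisher information $F=\sum(\partial_fP)^2/P$ of its outcome probabilities $P$. It sets the local uncertainty $\delta f=(N_{\rm at}F)^{-1/2}$ for a large number $N_{\rm at}$ of atoms. Let $F_{\max}(n)$ be the supremum over all sequences of $n$ steps. Our main result is that, for every $\gamma>0$ and any idle dephasing,

$$\boxed{\;\lim_{n\to\infty}\frac{F_{\max}(n)}{n^2\ln n}=\frac{1}{8\sinh^2\gamma}\;} \tag{2}$$

The proofs are given in Methods.

## Geometries

Consider first a closed two-path geometry in which $\nu$ shifts change the separation. Its area is at most $n\nu/2$ and its contrast at most $e^{-\gamma\nu}$. The Fisher information of a sinusoidal fringe is at most the square of area times contrast, so

$$F\le\frac{n^2\nu^2}{4}\,e^{-2\gamma\nu}\le\frac{n^2}{4e^2\gamma^2}\equiv F_2(n). \tag{3}$$

This covers the single and double diamonds of ref. [1], with or without a hold. We take $F_2$ as the benchmark, which grants the split–hold–merge scheme a perfect hold of unlimited length.

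To exceed it, we use the fact that spin dephasing conserves the quasimomentum $k$ [7], whereas the gradient advances $k$ by $f$ per step [8]. An *open* block $R$ consists of a $\pi/2$ pulse, $L$ forward shifts and a second $\pi/2$ pulse. Its spin-flip probability depends on $k$, with contrast $C=e^{-\gamma L}$, and the block can be repeated on the same atom. Correlating one early and one late block is the principle of the stimulated echo and of the Ramsey–Bordé interferometer [9,10]. Many repetitions would normally require intermediate readout, as in synchronized spin detection [11] or cavity monitoring of Bloch oscillations [12].

We instead write each outcome into a different digit of the atom's position. A *memory* block $M_j$ consists of $a_j$ forward shifts, and extends the spin-to-position mapping of ref. [2] to many successive outcomes. The resulting "comb" geometry is

$$R\,M_1\cdots R\,M_m\;\;\Diamond\;\;M_{m+1}\,R\cdots M_{2m}\,R, \tag{4}$$

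read from left to right. Here $\Diamond$ is a diamond of separation $L$ held open for $T_0$ idle steps.

The $a_j$ are the $2m$ smallest members of the following list: the powers of two $1,2,4,\dots$ not exceeding $L/2$, followed by $K,2K,4K,\dots$ with $K=(2m+1)L$. The two largest are placed next to the diamond. The sequence contains $n_S=(2m+2)L+\sum_ja_j$ shifts, so $T_0=n-n_S$. Put $T_1=T_0+a_m+a_{m+1}$.

For $m\ge3$, using only global pulses, we obtain (see Methods)

$$F\ge L^2C^4\left(C_{\rm h}^2\,T_0^2+G_m\,T_1^2\right),\qquad G_m=\frac{2m^2}{(4-C^2)\,[4+(2m-3)C^2]}, \tag{5}$$

where $C_{\rm h}$ is the spin coherence that survives the hold. The first term belongs to the diamond. The second is independent of $C_{\rm h}$ and grows without bound with $m$.

Choose the largest $m$ with $4^m\le n/\ln^2n$. Then $n_S=O(m4^m)=o(n)$, and

$$F\ge[1-o(1)]\;\frac{L^2C^2}{2\ln2\,(4-C^2)}\;n^2\ln n. \tag{6}$$

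Hence $F/F_2\to\infty$, even if the spin dephases completely during the hold. For small $\gamma$ and $L\approx1/\gamma$, Eq. 6 is a fraction $4/[(4e^2-1)\ln2]\approx0.20$ of the optimum in Eq. 2.

## Decoherence

The logarithm in Eq. 6 counts the digits of the position, and no other encoding can do better. Let $Q$ denote the quantum Fisher information and $S$ the von Neumann entropy. Suppose that a spin, arbitrarily entangled with other degrees of freedom, is rotated by $e^{ifhZ/2}$ and dephased by Eq. 1. Then

$$\Delta Q\le\frac{h^2}{2\sinh^2\gamma}\,\Delta S. \tag{7}$$

In a suitable frame, the gradient acts only during shifts, as a rotation of this kind with $|h|\le(n-1)/2$. Pulses and idle blocks can neither raise $Q$ nor lower $S$. After $n_S$ shifts the atom occupies at most $2(n_S+1)$ states. Summing Eq. 7 therefore gives, for every sequence and every $n$,

$$F\le\frac{(n-1)^2\,\ln(2n_S+2)}{8\sinh^2\gamma}. \tag{8}$$

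Since $n_S\le n$, this is the upper bound in Eq. 2.

Entropy counting is a known way to limit noisy computation without fresh ancillas [13]. The closest relative of Eq. 7 is the response uncertainty relation for classical Markov networks, which bounds the precision of a current's response by the entropy production [14]. Equation 7 applies to a Hamiltonian parameter under arbitrary coherent control. Other thermodynamic bounds on quantum sensing concern the heat of a measurement cycle [15] or bosonic steady states [16].

## Hold times

Equation 5 already exceeds the benchmark at moderate durations. As an illustration we take $\tau=30\,\mu$s and $\gamma=0.023$. The latter is the contrast loss per step reported in ref. [1] without the 2% due to $\pi$ pulses, which the long shifts of refs. [2,3] do not need. Evaluating Eq. 5 with a perfect hold gives:

| Duration | $n$ | $L$ | $m$ | $n_S$ | $F/F_2$ at least |
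|---|---|---|---|---|---|
| 0.1 s | 3300 | 16 | 3 | 479 | 1.46 |
| 1 s | 33 000 | 22 | 4 | 3205 | 2.25 |
| 60 s | $2\times10^6$ | 22 | 7 | 337 957 | 3.78 |

The advantage is larger when the hold dephases. With the idle loss $\gamma_0=0.006$ per step of ref. [1], a held diamond of area $LT$ has

$$F\le L^2T^2e^{-4\gamma L-2\gamma_0(T-L)}\le3.2\times10^5$$

for all $L$ and $T$. The second term of Eq. 5 alone gives $5.5\times10^8$ for the first row of the table, so the uncertainty per atom is 40 times smaller. Most of this factor comes from the immunity to hold dephasing that the comb shares with a stimulated echo. The table isolates the gain due to the memory.

## Optimal force measurement

The comb falls short of Eq. 8 because it spends a full bit of memory on each outcome. Site-resolved pulses allow the memory to be used more slowly.

We divide the lattice into cells and group the cell-and-spin states into levels, so that level $j$ contains of order $e^{\beta j}$ states. A weak drive, applied while the lattices slide, flips the spin with a small probability $p(k)$. The states are arranged so that a flip changes the level by one. Higher levels contain more states, so the atom drifts upward by $rp$ per round, where $r=\tanh(\beta/2)$.

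Each round then consumes an entropy of about $\beta rp$ and supplies an information of about $r^2p'^2/p$ on $k$. For small $\beta$ the ratio of information to entropy is $(p'/p)^2/2$. On the flank of the dephasing-broadened line, $|p'/p|$ reaches $1/\sinh\gamma$, which reproduces the constant in Eq. 7.

The gradient is measured by comparing the drift before and after a long hold. We prove in Methods that this attains Eq. 2, accounting for the unknown initial quasimomentum and for all transport times.

## Conclusions and outlook

We have determined the best precision of a digital atom interferometer under spin dephasing. For small $\gamma$, its Fisher information asymptotically exceeds that of the best two-path geometry by the factor $(e^2/2)\ln n\approx3.7\ln n$.

The proof also bears on a general question. For a qubit whose signal and dephasing share an axis, Zhou showed that unital control without an ancilla gives bounded information, and asked how the information depends on ancilla size [17]. With a noiseless ancilla of dimension $D$, unital control and unlimited uses of this channel, we find

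$$\sup Q=[1+o(1)]\,\frac{\ln D}{2\sinh^2\gamma}\qquad(D\to\infty). \tag{9}$$

Our results are theoretical, and they compare sequences on equal hardware. They make no claim about the absolute precision of instruments that split atoms by photon recoil. The model assumes accurate pulses, site-resolved detection and a uniform gradient over the memory region. It omits photon scattering, whose rate of 10 Hz in ref. [1] would have to be reduced for the durations in the table. The optimal sequence approaches Eq. 2 slowly, so the comb is the natural candidate for an experiment.

An auxiliary register of dimension $D$, coupled without moving the atom, adds only $\ln D$ to the logarithm in Eq. 8. Cubic growth therefore requires exporting a number of bits proportional to the duration, for example through cavity readout.

## Methods

### Gradient as a spin rotation

Fix a real number $c$, and conjugate the state after step $t$ by $e^{if(t+1-c)x}$. This affects neither the initial state nor the final detection, and it commutes with pulses and dephasing. Since $e^{ifax}V^se^{-ifax}=V^se^{ifas\Pi}$, items 2 and 3 of step $t$ become

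$$V^{s_t}\exp[if s_t(t-c)\Pi]. \tag{10}$$

Up to a global phase, this is a shift followed by $e^{ifhZ/2}$ with $h=s_t(t-c)$. A known offset of $f$ can be cancelled by global rotations, so we evaluate all derivatives at $f=0$. The choice $c=(n+1)/2$ gives $|h|\le(n-1)/2$, as used in Eq. 8.

For the constructions we take $c=0$. At quasimomentum $k$, a shift then acts as $\exp[is_t(k+ft)\Pi]$. For an atom starting on one site, $k$ is uniform on $[0,2\pi)$.

We also use the Cauchy–Schwarz inequality in the form

$$F\ge\frac{(\partial_f\mathbb EW)^2}{\mathbb EW^2}, \tag{11}$$

which holds for any function $W$ of the detected outcome.

### Comb readout

Represent dephasing by random applications of $Z$, and expand each memory block according to the spin $b_j\in\{0,1\}$ during that block, with $1$ for $\uparrow$. The branch $(b_1,\dots,b_{2m})$ is supported on the sites

$$x=LX+\sum_ja_jb_j,\qquad X\in\{0,\dots,2m\}.$$

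The short $a_j$ sum to less than $L$, and the long ones are distinct powers of two times $(2m+1)L$. The supports of different branches are thus disjoint, and $x$ determines every $b_j$.

The probability of a branch is its squared norm, exactly as if the spin had been measured at each memory block. Together with the final spin, the record gives a value $Y=\pm1$ for every open block and for the diamond, with $+1$ meaning that the spin was unchanged. By Plancherel's theorem, the joint law of these values is the uniform average over $k$ of the laws at fixed $k$. At fixed $k$ they are independent, because a unital qubit channel flips both spin states with the same probability.

For the diamond, $k$ cancels. With the last pulse in quadrature, $\mathbb EY=C^2C_{\rm h}\sin[fL(T_0+L)]$. This outcome is independent of all the others, so its information adds to theirs. It gives the first term of Eq. 5.

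An open block centred at time $t_i$, with probe phase $\alpha_i$, has

$$\mathbb E[Y_i\,|\,k]=C\cos[L(k+ft_i)+\alpha_i].$$

On each side of the diamond, let the phases run through $\pi l/m$ for $l=0,\dots,m-1$. Define

$$W=\sum_{i\ \rm early}\ \sum_{j\ \rm late}Y_iY_j\sin(\alpha_i-\alpha_j).$$

Averaging over $k$ gives $\mathbb EY_iY_j=\frac12C^2\cos[Lf(t_j-t_i)+\alpha_j-\alpha_i]$. Since $t_j-t_i\ge T_1$,

$$\partial_f\mathbb EW=\frac{LC^2}{2}\sum_{i,j}(t_j-t_i)\sin^2(\alpha_i-\alpha_j)\ge\frac{LC^2m^2T_1}{4}. \tag{12}$$

For the second moment, put $\chi_i=Lk+\alpha_i$, and form $u=\sum Y_i\sin\chi_i$ and $v=\sum Y_i\cos\chi_i$ on each side. Then $W=u_{\rm early}v_{\rm late}-v_{\rm early}u_{\rm late}$. For $m\ge3$ the sums of $e^{2i\chi_i}$ and $e^{4i\chi_i}$ vanish. At $f=0$ and fixed $k$ it follows that

$$\mathbb Eu^2=\frac{m(4-C^2)}8,\qquad \mathbb Ev^2=\frac{m^2C^2}4+\frac{m(4-3C^2)}8,\qquad\mathbb Euv=0.$$

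Hence $\mathbb EW^2=m^2(4-C^2)[4+(2m-3)C^2]/32$. Equations 11 and 12 give the second term of Eq. 5.

### Entropy cost

We use the variational formula [18]

$$Q(\rho)=\sup_{\Lambda=\Lambda^\dagger}\left[2\,{\rm Tr}(\dot\rho\Lambda)-{\rm Tr}(\rho\Lambda^2)\right],\qquad\dot\rho=\partial_f\rho. \tag{13}$$

Restricting $\Lambda$ to functions of position and spin shows that $F\le Q$.

After one step, $\rho'=\mathcal D\rho$ and $\dot\rho'=\mathcal D(\dot\rho+\frac{ih}2[Z,\rho])$. Write $\Lambda=\Lambda_++\Lambda_-$, where $\Lambda_+$ commutes and $\Lambda_-$ anticommutes with $Z$. The operator $A=i\Lambda_-Z$ is Hermitian, anticommutes with $Z$, and satisfies $A^2=\Lambda_-^2$. Moreover,

$$\mathcal D\Lambda=\Lambda_++\eta\Lambda_-,\qquad\mathcal D(\Lambda^2)=(\mathcal D\Lambda)^2+(1-\eta^2)A^2.$$

The map $\mathcal D$ is self-adjoint. With $\langle\cdot\rangle$ denoting expectation in $\rho$, we therefore have

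$$\begin{aligned}
2\,{\rm Tr}(\dot\rho'\Lambda)-{\rm Tr}(\rho'\Lambda^2)
&=2\,{\rm Tr}(\dot\rho\,\mathcal D\Lambda)-\langle(\mathcal D\Lambda)^2\rangle+2h\eta\langle A\rangle-(1-\eta^2)\langle A^2\rangle\\
&\le Q(\rho)+\frac{h^2\eta^2}{1-\eta^2}\,\frac{\langle A\rangle^2}{\langle A^2\rangle}.
\end{aligned}\tag{14}$$

The last ratio is read as zero if $\langle A^2\rangle=0$.

Next, $S(\rho')-S(\rho)$ is the Holevo quantity of the ensemble $\{\rho,Z\rho Z\}$ with weights $(1\pm\eta)/2$. By Holevo's theorem [19], it is at least the mutual information between the ensemble label and the outcome of any measurement.

Measure $A$, with outcome $a$. Because $ZAZ=-A$, the modulus $|a|$ has the same law in both states. Given $|a|$, the sign has opposite means $\pm\mu$ in the two states, where $\mu$ depends on $|a|$ and is set to zero for $a=0$. A sign of mean $\mu$ has entropy

$$H(\mu)=\ln2-\sum_{j\ge1}\frac{\mu^{2j}}{2j(2j-1)}.$$

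Consequently,

$$S(\rho')-S(\rho)\ge\mathbb E[H(\eta\mu)-H(\mu)]\ge\frac{1-\eta^2}{2}\,\mathbb E\mu^2\ge\frac{1-\eta^2}{2}\,\frac{\langle A\rangle^2}{\langle A^2\rangle}. \tag{15}$$

The last step applies Cauchy–Schwarz to $\langle A\rangle=\mathbb E[|a|\mu]$. Insert Eq. 15 into Eq. 14, use $(1-\eta^2)/\eta=2\sinh\gamma$, and take the supremum over $\Lambda$. This proves Eq. 7.

### Weak probe

A probe consists of $\ell$ forward shifts, the $u$th of which is preceded by the pulse $\exp[-i\varepsilon(e^{i\Omega u}|{\uparrow}\rangle\langle{\downarrow}|+{\rm h.c.})]$. At fixed $k$ it is a unital qubit channel, so it flips both spins with the same probability $p$. Passing to the frame rotating with the drive shows that, at $f=0$, $p$ depends only on $\theta=k-\Omega$. Expanding in $\varepsilon$ gives

$$p(\theta)=\varepsilon^2\sum_{u,v=1}^{\ell}\eta^{|u-v|}e^{i(u-v)\theta}+O(\varepsilon^4).$$

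For fixed $\ell$, this holds uniformly in $\theta$, together with the first derivative. As $\ell\to\infty$, the double sum divided by $\ell$ converges uniformly, with its derivative, to the positive function $\sinh\gamma/(\cosh\gamma-\cos\theta)$. Thus $0<p(\theta)<1$ for all $\theta$ when $\ell$ is large and $\varepsilon$ is small enough.

Define $\theta_*$ by $\cos\theta_*=1/\cosh\gamma$ and $\sin\theta_*=-\tanh\gamma$. Then

$$\lim_{\ell\to\infty}\lim_{\varepsilon\to0}\frac{p'(\theta_*)}{p(\theta_*)}=\frac{-\sin\theta_*}{\cosh\gamma-\cos\theta_*}=\frac1{\sinh\gamma}. \tag{16}$$

By Eq. 10, a probe starting at time $t$ has $\partial_fp=t\,p'(\theta)+O(1)$ for fixed $\ell$ and $\varepsilon$.

### Cell transport

Divide the lattice into $N$ cells of $w$ sites. Call the pair (cell, spin) the *label*, and let $y$ be the position within the cell, initially zero. We choose $w$ larger than the total number of shifts in probes and open blocks. These blocks then never carry the atom across a cell boundary, and we may treat $y$ as unbounded, with conjugate quasimomentum $k$.

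Labels are rearranged by the shift-and-flip method used for atom sorting in ref. [3]. In a *sweep* of $O(Nw)$ steps, the $\uparrow$ lattice slides through every offset by whole cells and returns. When a chosen $\uparrow$ cell coincides with a chosen $\downarrow$ cell, a local $\pi$ pulse exchanges their contents. One sweep can perform any set of disjoint exchanges of this kind.

With $2N$ spare cells, four sweeps realize any injective map of the occupied labels:

1. Move all $\uparrow$ contents to spare $\downarrow$ cells.
2. Move all contents to spare $\uparrow$ cells.
3. Move each content to its target if that target is $\downarrow$, and to a spare $\downarrow$ cell otherwise.
4. Move the remaining contents to their $\uparrow$ targets.

Such a *relabelling* takes $O(Nw)$ steps and leaves $y$ untouched. Dephasing and the phase in Eq. 10 contribute only label-dependent phases.

Before each probe or open block, we apply an independent, uniformly random $z$ rotation to every cell. On average this removes all coherence between labels. All operations commute with translations of $y$. The label statistics are therefore those of a classical Markov chain at fixed $k$, averaged uniformly over $k$.

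These rotations, and the random permutations below, are only a device of the proof. Fisher information is convex, so some fixed choice of them performs at least as well as their average.

### Entropic walk

Fix $\ell$, $\varepsilon$, $\beta>0$ and $0<\delta<1/4$. Constants in $O(\cdot)$ may depend on these parameters and on $\gamma$. Put

$$\lambda=\frac{\ln n}\beta,\qquad r=\tanh\frac\beta2,\qquad\bar p=\max_{|\theta-\theta_*|\le\delta}p(\theta),\qquad m=\left\lfloor\frac{(1-4\delta)\lambda}{2r\bar p}\right\rfloor.$$

**Calibration.** Run $m_0=\lceil\sqrt{\ln n}\,\rceil$ open blocks with $L=1$ in each of two quadratures. After each block, a relabelling appends the outcome to the cell address and resets the spin to $\downarrow$. The record occupies $4^{m_0}=n^{o(1)}$ addresses.

The two sample means estimate $\eta e^{ik}$. Let $\hat k$ be the argument of this estimate. Hoeffding's inequality [20] states that a sum of $q$ independent variables in $[-1,1]$ deviates from its mean by more than $z$ with probability at most $2e^{-z^2/2q}$. For every fixed tolerance, $\hat k$ therefore misses $k$ by more than that tolerance with probability $O(e^{-\kappa\sqrt{\ln n}})$, for some $\kappa>0$.

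All later probes use the cell-dependent frequency $\Omega=\hat k-\theta_*$. Thus $\theta=k-\Omega$ converges to $\theta_*$ in probability.

**Levels.** Let $J=\lfloor(1-\delta)\lambda\rfloor$. For each calibration record, and each value of a marker in $\{0,\dots,J+1\}$, reserve $N_j=\lceil e^{\beta j}\rceil$ cells of class $j$, for $j=0,\dots,J$. In a cell of class $j$, assign level $j$ to $\downarrow$ and level $j+1$ to $\uparrow$. A relabelling places the atom at level $j_0=\lceil2\delta\lambda\rceil$, with marker zero.

**Sequence.** A *round* consists of a uniformly random permutation of the labels within each level, at fixed record and marker, followed by one probe. The sequence is:

1. Run $m$ rounds.
2. Copy the current level $j_1$ into the marker, which is an injective relabelling.
3. Idle for all spare steps.
4. Run $m$ more rounds, ending at level $j_2$.

The final detection reveals $j_1$ and $j_2$, and hence

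$$W=(j_2-j_1)-(j_1-j_0).$$

We have $N=n^{1-\delta+o(1)}$ and $w=O(\ln n)$, and there are $O(\ln n)$ relabellings. Everything except the hold therefore takes $o(n)$ steps. Early probes occur at times $o(n)$, and late probes at times $n-o(n)$.

**Comparison with an ideal walk.** At level $j$, with $1\le j\le J$, the permutation selects spin $\downarrow$ with probability $N_j/(N_j+N_{j-1})$. For $j\ge\delta\lambda+1$, this equals $(1+r)/2+O(n^{-\delta})$. A flip raises the level if the spin was $\downarrow$, and lowers it otherwise.

Define the ideal walk by using exactly $(1+r)/2$ at every integer level. At $f=0$, given $k$ and $\hat k$, its increments are independent, with mean $rp$ and variance $p-r^2p^2$. If $|\theta-\theta_*|\le\delta$, its mean stays in $[2\delta\lambda,(1-2\delta)\lambda+1]$ during all $2m$ rounds. Since $m=O(\lambda)$, Hoeffding's inequality and a union bound show that it leaves $[\delta\lambda+1,J]$ with probability at most a negative power of $n$.

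Let a *history* list $k$, the calibration outcomes, the spin before each probe and whether that probe flipped it. At $f=0$, coupling the two walks round by round shows that their history laws differ by $O(e^{-\kappa\sqrt{\ln n}})$ in total variation.

In both laws, $f$ enters only through the same calibration and flip probabilities. They consequently have the same score $\partial_f\ln P(\text{history})$. This score is $O(n\ln n)$, because those probabilities are bounded away from 0 and 1. Since $|W|\le2m=O(\ln n)$, replacing the real walk by the ideal one changes $\mathbb EW^2$ by $o(1)$ and $\partial_f\mathbb EW$ by $o(n)$.

**Moments.** In the ideal walk, let $p_i$ be the flip probability of probe $i$. Then

$$\mathbb E[W\,|\,k,\hat k]=r\sum_{i\ \rm late}p_i-r\sum_{i\ \rm early}p_i.$$

This vanishes at $f=0$ for all $k$ and $\hat k$. The randomness of $k$ and $\hat k$ thus adds no variance through the conditional mean, and the $f$ dependence of the calibration does not contribute to $\partial_f\mathbb EW$. Because $p$ and $p'$ are bounded and continuous,

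$$\partial_f\mathbb EW=[1+o(1)]\,mnr\,p'(\theta_*),\qquad\mathbb EW^2\le[1+o(1)]\,2m\,p(\theta_*).$$

Equation 11 now yields

$$\liminf_{n\to\infty}\frac{F_{\max}(n)}{n^2\ln n}\ge\frac{1-4\delta}{4}\;\frac r\beta\;\frac{p(\theta_*)}{\bar p}\left[\frac{p'(\theta_*)}{p(\theta_*)}\right]^2. \tag{17}$$

Let $\delta\to0$ and $\beta\to0$, so that $\bar p\to p(\theta_*)$ and $r/\beta\to1/2$. Then apply Eq. 16. The right side tends to $1/(8\sinh^2\gamma)$. No spin coherence was needed during the hold, so this holds for any idle dephasing. Together with Eq. 8, it proves Eq. 2.

### Finite ancilla

Equation 7 with $h=1$ gives $Q\le\ln(2D)/(2\sinh^2\gamma)$, since unital control can neither raise $Q$ nor lower $S$.

For the converse, use ancilla basis states as cells, set $\lambda=(\ln D)/\beta$, and run the $2m$ rounds at $\theta=\theta_*$, with no calibration, marker or hold. This needs $O(D^{1-\delta})$ cells, and now $\partial_fp=p'$. Take $W=j_2-j_0-2mr\,p(\theta_*)$. The same comparison with the ideal walk gives

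$$F\ge[1-o(1)]\;2mr^2\,\frac{p'(\theta_*)^2}{p(\theta_*)}.$$

The limits taken after Eq. 17 then prove Eq. 9.

## References

1. A. Steffen et al., Proc. Natl. Acad. Sci. USA **109**, 9770 (2012); arXiv:1404.3994.
2. C. Robens, W. Alt, D. Meschede, C. Emary, A. Alberti, Phys. Rev. X **5**, 011003 (2015).
3. C. Robens et al., Phys. Rev. Lett. **118**, 065302 (2017).
4. V. Xu et al., Science **366**, 745 (2019).
5. C. D. Panda et al., Nat. Phys. **20**, 1234 (2024).
6. R. Demkowicz-Dobrzański, L. Maccone, Phys. Rev. Lett. **113**, 250801 (2014).
7. A. Alberti, W. Alt, R. Werner, D. Meschede, New J. Phys. **16**, 123052 (2014).
8. M. Genske et al., Phys. Rev. Lett. **110**, 190601 (2013).
9. E. L. Hahn, Phys. Rev. **80**, 580 (1950).
10. C. J. Bordé, Phys. Lett. A **140**, 10 (1989).
11. S. Schmitt et al., Science **356**, 832 (2017); J. M. Boss et al., Science **356**, 837 (2017).
12. B. Prasanna Venkatesh, M. Trupke, E. A. Hinds, D. H. J. O'Dell, Phys. Rev. A **80**, 063834 (2009).
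13. D. Aharonov, M. Ben-Or, R. Impagliazzo, N. Nisan, arXiv:quant-ph/9611028; M. Ben-Or, D. Gottesman, A. Hassidim, arXiv:1301.1995.
14. K. Ptaszyński, T. Aslyamov, M. Esposito, Phys. Rev. Lett. **133**, 227101 (2024); see also arXiv:2411.18108.
15. Y. Chu, J. Cai, Phys. Rev. Lett. **128**, 200501 (2022).
16. K. Yoshimura, R. Hamazaki, arXiv:2610.01112.
17. S. Zhou, Phys. Rev. Lett. **133**, 170801 (2024).
18. K. Macieszczak, arXiv:1312.1356.
19. A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973).
20. W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
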